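\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
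\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Exponential mixing without conformality]{Exponential mixing for Gibbs measures on non-conformal attractors and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Li and Velani proved that Gibbs measures on self-conformal sets satisfying the open set condition mix exponentially with respect to balls. We remove conformality and separation. Exponential mixing holds for every finite system of real analytic contracting local diffeomorphisms of $\R^d$, and balls may be replaced by semialgebraic sets of bounded complexity, or by any family definable in an o-minimal expansion of $\R_{\mathrm{an}}$. For $C^\infty$ systems the same is true if no cylinder lies on a smooth hypersurface, and this condition is necessary up to a smooth change of coordinates. As an application we obtain the expected counting formula for recurrent sets, for all Gibbs measures. We also show that exponential mixing alone does not imply a zero-one law for recurrence, which disproves two statements proposed by Huang, Li and Velani.
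\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $T$ be a map preserving a Borel probability measure $\mu$ on $\R^d$, and let $\cC$ be a collection of Borel sets. Following \cite{LLVZ,HLV}, call $\mu$ \emph{exponentially mixing with respect to $(T,\cC)$} if there are $C>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{mix}
\big|\mu(E\cap T^{-n}F)-\mu(E)\mu(F)\big|\le C\gamma^n\mu(F)
\end{equation}
for all $n\in\N$, all $E\in\cC$ and all Borel sets $F$. Because of the factor $\mu(F)$ on the right, \eqref{mix} yields an asymptotic formula for the number of visits of a typical orbit to any sequence of targets from $\cC$. The usual decay of correlations for H\"older functions does not give \eqref{mix}. One also needs to control $\mu$ near the boundary of $E$, and for singular measures with $d\ge2$ this is a geometric problem. The closest earlier results are as follows.

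\begin{itemize}
\item Huang, Li and Velani \cite[Theorem 1.3]{HLV} proved \eqref{mix} for balls, when $\mu$ is a Gibbs measure on the attractor of a $C^{1+\alpha}$ conformal iterated function system (IFS) satisfying the open set condition.
\item Power decay near hyperplanes was obtained by Kleinbock, Lindenstrauss and Weiss \cite{KLW} and by Urba\'nski \cite{Ur}, for classes of irreducible self-similar and self-conformal measures.
\item B\'enard, He and Zhang \cite[Theorem 4.4]{BHZ} proved power decay near algebraic varieties for irreducible self-similar measures. They allow infinitely many maps and contraction on average, which we do not. Banaji and Yu \cite{BY} proved a \L ojasiewicz-type inequality for self-similar measures and compact families of analytic functions.
\item Qualitative rigidity theorems, about attractors meeting submanifolds, go back to Mattila \cite{Ma} and K\"aenm\"aki \cite{Ka}. See also \cite[Theorem 1.4]{HLV} and, for self-affine sets, Feng and K\"aenm\"aki \cite{FK}.
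\end{itemize}

The quantitative results in this list all concern conformal maps. In that case the cylinders, magnified to unit size, form a precompact family of boundedly distorted copies of the attractor. Without conformality they can become exponentially thin, and the compactness is lost.

\begin{question}\label{ques}
Does \eqref{mix} hold without conformality? If so, for which collections $\cC$?
\end{question}

\subsection{Main results}

We work in the following setting.

\begin{itemize}
\item $(\Sigma_A,\sigma)$ is a topologically mixing one-sided subshift of finite type, with points $\omega=\omega_0\omega_1\cdots$. We write $\Sigma_n$ for the set of admissible words $I=i_0\cdots i_n$, and call $n$ the \emph{level} of $I$. The prefix of level $l$ is $I|l$, and $[I]$ is the set of sequences beginning with $I$.
\item $\pi:\Sigma_A\to\R^d$ is continuous. We put $K:=\pi(\Sigma_A)$ and call the sets $K_I:=\pi[I]$ \emph{cylinders}.
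\item For each admissible pair $ij$, the map $\varphi_{ij}$ is $C^1$ from a neighbourhood of $K_j$ to $\R^d$, and $\pi(\omega)=\varphi_{\omega_0\omega_1}(\pi\sigma\omega)$ for all $\omega$. There are $0<\lambda<\kappa<1$ with
\begin{equation}\label{pinch}
\lambda<|D\varphi_{ij}(x)v|<\kappa\qquad(x\in K_j,\ |v|=1).
\end{equation}
\item $\nu$ is the invariant Gibbs measure of a H\"older potential on $\Sigma_A$, and $\mu:=\nu\circ\pi^{-1}$.
\end{itemize}

We call $\Phi=(\pi,\{\varphi_{ij}\})$ a \emph{Markov system}. It is \emph{smooth} or \emph{analytic} if the maps $\varphi_{ij}$ are $C^\infty$ or real analytic. Any finite IFS $\{\varphi_i\}$ of contracting local diffeomorphisms is an example, with $\varphi_{ij}=\varphi_i$. So is a mixing repeller on which $\|DT^{-1}\|<1$, coded by a fine Markov partition. No separation condition is imposed. Submanifolds are always embedded, but need not be connected or closed.

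\begin{definition}
A smooth system is \emph{irreducible} if no cylinder is contained in a $C^\infty$ submanifold of dimension less than $d$. A Markov system is \emph{tame} if at least one of the following holds:
\begin{center}
(a) it is analytic; \qquad (b) it is smooth and irreducible; \qquad (c) $d=1$.
\end{center}
\end{definition}

Fix an o-minimal expansion of $\R_{\mathrm{an}}$, the real field with restricted analytic functions. The structure $\R_{\mathrm{an},\exp}$ is one choice; see \cite{DM}. A collection of subsets of $\R^d$ is \emph{definable} if its members are fibres of a single definable subset of some $\R^e\times\R^d$. Examples are the collections of all balls for an $\ell^p$ norm, of all ellipsoids, of all parallelepipeds, and of all sets given by a bounded number of polynomial equations and inequalities of bounded degree. For a Borel set $E\subseteq\R^d$, put
\[
\phi(n,E):=\sup\Big\{\Big|\frac{\nu(\pi^{-1}E\cap\sigma^{-n}F)}{\nu(F)}-\mu(E)\Big|:\ F\subseteq\Sigma_A\text{ Borel},\ \nu(F)>0\Big\}.
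\]

\begin{theorem}\label{main}
Let $\Phi$ be a tame Markov system on $\R^d$ and let $\cC$ be a definable collection of subsets of $\R^d$. Then there are $C>0$ and $\gamma\in(0,1)$ such that
\[
\phi(n,E)\le C\gamma^n\qquad(n\in\N,\ E\in\cC).
\]
In particular, if a measurable map $T$ satisfies $T\circ\pi=\pi\circ\sigma$ almost everywhere, then $\mu$ is exponentially mixing with respect to $(T,\cC)$.
\end{theorem}

Such a map $T$ exists for repellers, for strongly separated IFS, and for conformal IFS with the open set condition \cite[\S2.4]{HLV}. Conformal maps are real analytic when $d\ge2$. Hence every self-conformal system of \cite{HLV} is tame, and Theorem~\ref{main} contains \cite[Theorem 1.3]{HLV}. It also covers every contracting IFS of invertible affine maps.

For smooth systems, irreducibility cannot be dropped.

\begin{theorem}\label{sharp}
Let $\Phi$ be a smooth Markov system that is not irreducible, with $K$ infinite. Then there are a ball $B$ and a $C^\infty$ diffeomorphism $H$ of $\R^d$, arbitrarily $C^1$-close to the identity, such that $\phi(n,H^{-1}B)$ does not tend to zero.
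\end{theorem}

The quantity $\phi(n,H^{-1}B)$ is the mixing coefficient of $B$ for the conjugate system $(H\circ\pi,\{H\circ\varphi_{ij}\circ H^{-1}\})$, and conjugation preserves irreducibility. The two theorems therefore give an exact answer to Question~\ref{ques} up to smooth conjugacy: \emph{a smooth system with $K$ infinite is irreducible if and only if every Markov system obtained from it by a smooth change of coordinates mixes exponentially for balls}. For example, some smooth deformation of the middle-third Cantor IFS in the plane fails \eqref{mix} for a single ball.

The proof also gives a rigidity theorem without conformality.

\begin{theorem}\label{rigid}
Let $\Phi$ be a smooth (respectively analytic) Markov system, let $0\le\ell<d$, and let $r>\log\lambda/\log\kappa$ be an integer. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\mu(M)=0$ for every $\ell$-dimensional $C^r$ submanifold $M\subseteq\R^d$;
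\item each $K_j$ lies in a $C^\infty$ (respectively analytic) submanifold of dimension at most $\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
For conformal systems, \cite[Theorem 1.4]{HLV} allows $r=1$ and describes the submanifolds in (ii). In our generality the threshold for $r$ cannot be lowered; see Example~\ref{eg}.
\end{remark}

\subsection{Applications to shrinking targets and recurrence}\label{appintro}

For $\psi:\N\to[0,\infty)$, the recurrent set of a map $T$ is
\[
R(\psi):=\{x:\ T^nx\in B(x,\psi(n))\text{ for infinitely many }n\}.
\]
One expects the number of returns up to time $N$ to be $\sum_{n\le N}\mu(B(x,\psi(n)))$, with an error close to the square root of this sum. This is known for certain piecewise linear maps \cite{LLSV}. There are also versions in which the radii are adjusted to give the balls a prescribed measure; see \cite[Theorem 1.6]{HLV}, \cite{PS} and the survey \cite{HeLV}.

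For self-conformal systems and unadjusted radii, \cite[Theorem 1.7]{HLV} requires $\mu$ to be Ahlfors regular, of dimension $\tau$ say. Its error term involves $\sum_{n\le N}\psi(n)^{(1-\eta)\tau}$ with $\eta>0$, and can exceed the main term. Without Ahlfors regularity the behaviour is known to be more delicate \cite{ABB}. We remove both restrictions, and treat shrinking targets at the same time. For $E\subseteq\R^d\times\R^d$, write $E(x):=\{y:(x,y)\in E\}$.

\begin{theorem}\label{count}
Let $\Phi$ be tame, and let $E_1,E_2,\dots$ belong to a definable collection of subsets of $\R^d\times\R^d$. Put $\Psi(N,x):=\sum_{n=1}^N\mu(E_n(x))$ and let $\epsilon>0$. For $\nu$-almost every $\omega$, with $x=\pi\omega$,
\[
\sum_{n=1}^N\one_{E_n(x)}(\pi\sigma^n\omega)=\Psi(N,x)+O\Big(1+\Psi(N,x)^{1/2}\log^{\frac32+\epsilon}\big(\Psi(N,x)+2\big)\Big).
\]
The implied constant may depend on $\omega$.
\end{theorem}

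Shrinking targets correspond to $E_n=\R^d\times B_n$. The choice $E_n=\{|x-y|<\psi(n)\}$ gives the following.

\begin{corollary}\label{rec}
Let $\Phi$ be tame and suppose that $T\circ\pi=\pi\circ\sigma$ almost everywhere. Let $\psi:\N\to[0,\infty)$ be arbitrary, and put $\Psi(N,x):=\sum_{n=1}^N\mu(B(x,\psi(n)))$. For every $\epsilon>0$ and $\mu$-almost every $x$,
\begin{equation}\label{receq}
\sum_{n=1}^N\one_{B(x,\psi(n))}(T^nx)=\Psi(N,x)+O\Big(1+\Psi(N,x)^{1/2}\log^{\frac32+\epsilon}\big(\Psi(N,x)+2\big)\Big).
\end{equation}
In particular, $R(\psi)$ agrees up to a null set with $\{x:\sum_n\mu(B(x,\psi(n)))=\infty\}$.
\end{corollary}

In \cite[\S1.3]{HLV} it is suggested, as ``Claim~T'', that \eqref{receq} may hold for every Ahlfors regular measure that mixes exponentially for balls. The weaker ``Claim~0-1'' asserts that for such measures $\mu(R(\psi))$ is zero or one according as $\sum\psi(n)^\tau$ converges or diverges. Whether $\mu(R(\psi))$ must be zero or one at all is also left open there. All three statements are false.

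\begin{theorem}\label{counter}
Let $X$ be the middle-third Cantor set, $\mu$ the Cantor measure and $\tau=\log2/\log3$. There are a continuous $\mu$-preserving map $T:X\to X$ and a non-increasing positive function $\psi$ tending to zero such that:
\begin{enumerate}[label=(\roman*)]
\item \eqref{mix} holds for all intervals $E$, with $C=2$ and $\gamma=1/2$;
\item $\sum_n\psi(n)^\tau=\infty$ and $\mu(R(\psi))=1/2$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{prelim} collects the tools. The central estimate is proved in Section~\ref{secsub}, together with Theorem~\ref{rigid}. The method of \cite[\S7]{HLV} finds, in every cylinder, a subcylinder of bounded depth that avoids a given sphere. We keep this scheme, but rescale functions instead of cylinders, and look for a subcylinder only at certain record times. At those times the rescaled functions are precompact. Sections~\ref{secmain} and~\ref{secdecay} prove Theorem~\ref{main}, Section~\ref{secsharp} proves Theorem~\ref{sharp}, and Section~\ref{secapp} proves Theorems~\ref{count} and~\ref{counter}.

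\section{Markov systems: the preliminaries}\label{prelim}

We write $(Y)_\varrho$ for the open $\varrho$-neighbourhood of $Y$. The constant $C$ may change from line to line.

\subsection{Composition estimates}

Let $U_j$ be the open $t$-neighbourhood of $K_j$. It is taken in $\mathbb C^d$ when we treat the system as analytic, and in $\R^d$ otherwise. Fix $t$ so small that $\varphi_{ij}$, or its holomorphic extension, is defined near $\overline{U_j}$ and satisfies \eqref{pinch} on $U_j$. For $I=i_0\cdots i_n$, put $\varphi_I:=\varphi_{i_0i_1}\circ\dots\circ\varphi_{i_{n-1}i_n}$, which is the identity if $n=0$. Then $\varphi_I(K_{i_n})=K_I$ and
\begin{equation}\label{contr}
\varphi_I(B(x,s))\subseteq B(\varphi_I(x),\kappa^ns)\qquad(x\in K_{i_n},\ s\le t).
\end{equation}
By uniform continuity of $\pi$, the cylinders of some level $n_0$ have diameter less than $t$. Hence \eqref{contr} gives
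\begin{equation}\label{diam}
\diam K_I\le\diam\varphi_I(U_{i_n})\le C\kappa^n .
\end{equation}

The smooth and analytic cases will be handled together. The word \emph{regular} means $C^\infty$ in the first case and real analytic in the second. The system is \emph{non-degenerate} if no cylinder lies in a regular submanifold of dimension less than $d$. In the smooth case this is irreducibility.

Let $\cR_j$ be the space of real $C^\infty$ (respectively holomorphic) functions on $U_j$ with bounded derivatives of every order. For $f\in\cR_j$ put
\[
\|f\|_q:=\max_{0\le a\le q}\ \sup_{U_j}\|D^af\|,\qquad [f]_p:=\max_{0\le a<p}\ \max_{K_j}\|D^af\|.
\]
A family of such functions is \emph{bounded} if each norm $\|\cdot\|_q$ is bounded on it. Estimates like the following are standard for expanding maps; compare \cite{Ru}. For us it matters that $[f]_p$ involves only points of $K_j$.

\begin{lemma}
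Let $\Phi$ be smooth or analytic, and let $q\ge p\ge1$. There is $C$ such that for all $I=i_0\cdots i_n$ and $f\in\cR_{i_0}$,
\begin{align}
\|D^b(f\circ\varphi_I)(z)\|&\le C\max_{0\le a\le b}\kappa^{an}\|D^af(\varphi_I(z))\|\qquad(z\in U_{i_n},\ 0\le b\le q),\label{chain}\\
\|f\circ\varphi_I\|_q&\le C\big(\kappa^{pn}\|f\|_q+[f]_p\big).\label{LY}
\end{align}
\end{lemma}

\begin{proof}
We first show that $\|D^b\varphi_I\|\le C_b\kappa^n$ on $U_{i_n}$ for $b\ge1$. The case $b=1$ is clear. For $b\ge2$, differentiate $\varphi_{iI}=\varphi_{ii_0}\circ\varphi_I$. Each term not involving $D^b\varphi_I$ contains at least two lower derivatives of $\varphi_I$. By induction on $b$,
\[
\|D^b\varphi_{iI}\|\le\kappa\|D^b\varphi_I\|+C\kappa^{2n}.
\]
Dividing by $\kappa^{n+1}$ and summing over $n$ proves the bound. Now \eqref{chain} follows from the chain rule, as each term containing $D^af$ contains $a$ derivatives of $\varphi_I$ as factors.

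By \eqref{contr}, the point $\varphi_I(z)$ is within $\kappa^nt$ of $K_{i_0}$. For $a<p$, Taylor's theorem gives $\|D^af(\varphi_I(z))\|\le C([f]_p+\kappa^{(p-a)n}\|f\|_q)$. For $p\le a\le q$ we use the bound $\|f\|_q$. Substituting in \eqref{chain} gives \eqref{LY}.
\end{proof}

\subsection{Gibbs measures}

We need two standard properties of $\nu$; see \cite[Theorem 1.2 and the proof of Proposition 1.14]{Bo}. There is $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
\nu[Ii]\ge\eta\,\nu[I]\qquad\text{for every word $I$ and letter $i$ with $Ii$ admissible}.
\end{equation}
There is $\gamma\in(0,1)$ such that, for $I\in\Sigma_l$, $n\ge l$ and Borel $F\subseteq\Sigma_A$,
\begin{equation}\label{psi}
\big|\nu([I]\cap\sigma^{-n}F)-\nu[I]\nu(F)\big|\le C\gamma^{n-l}\nu[I]\nu(F).
\end{equation}

\subsection{Definable sets}

The following facts are in \cite{vdD} and \cite[\S4]{DM}. Definable sets and maps admit finite $C^r$ cell decompositions for each $r$, and non-empty fibres of $C^r$ cells are $C^r$ cells. A non-empty definable set satisfies $\dim(\overline Y\setminus Y)<\dim Y$. In particular, $\dim\partial E<d$ for definable $E\subseteq\R^d$.

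The next lemma is a weak form of the regular cell decompositions of Kurdyka and Paw\l ucki \cite{KP} and Fischer \cite{Fi}. We include a proof because uniformity in the parameter is needed.

\begin{lemma}\label{graphs}
Let $1\le\ell<d$ and $r\ge1$. Let $(Y_b)$ be a definable family of subsets of a fixed cube, each of dimension at most $\ell$. There are $C>0$ and a definable family $(Y_b')$ of sets of dimension less than $\ell$ such that each $Y_b\setminus Y_b'$ is covered by at most $C$ sets $\Gamma$ of the following kind. After a permutation of coordinates, $\Gamma$ is the graph of a $C^r$ map $g:G\to\R^{d-\ell}$ on a bounded connected open set $G\subseteq\R^\ell$, we have $\overline\Gamma\setminus\Gamma\subseteq Y_b'$, and
\begin{equation}\label{regular}
\|D^ag(u)\|\le C\dist(u,\partial G)^{1-a}\qquad(u\in G,\ 1\le a\le r).
\end{equation}
\end{lemma}

\begin{proof}
We decompose three times. Each decomposition is applied to the total set of pairs $(b,y)$, so the pieces are bounded in number and form definable families. Pieces of dimension less than $\ell$ are put into $Y_b'$.

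First split $Y_b$ into $C^{r+1}$ cells. At each point of an $\ell$-dimensional cell, select the first coordinate $\ell$-plane onto which the tangent space projects with maximal Jacobian in absolute value. By Cramer's rule, the tangent space is the graph over this plane of a matrix with entries in $[-1,1]$.

Second, for each plane, put its coordinates first and split the set of points selecting it into $C^{r+1}$ cells. The new cells of dimension $\ell$ are open in the old ones, so they project to the plane by local diffeomorphisms. Being cells, they are therefore graphs of maps $g$ over open cells, with first partial derivatives bounded by one.

Third, split the domains into cells on which every partial derivative of order at most $r+1$ of every component of $g$ has constant sign, zero being allowed. Add the sets $\overline\Gamma\setminus\Gamma$ to $Y_b'$.

We have \eqref{regular} for $a=1$. Suppose it holds for some $a<r$, and let $h$ be a partial derivative of order $a$ of a component of $g$. Put $\rho=\frac12\dist(u,\partial G)$. On the segment from $u-\rho e_i$ to $u+\rho e_i$, the function $h$ is convex or concave, and $|h|\le C\rho^{1-a}$. So $\partial_ih(u)$ lies between the slopes of the two chords from $u$ to the endpoints. This gives $|\partial_ih(u)|\le2C\rho^{-a}$ and completes the induction.
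\end{proof}

\section{Sublevel sets, rigidity and the proof of Theorem~\ref{rigid}}\label{secsub}

Throughout this section $\Phi$ is smooth or analytic.

\subsection{A sublevel set estimate}

The records used below are selected in the spirit of Pliss's lemma \cite{Pl}.

\begin{proposition}\label{key}
Let $\Phi$ be non-degenerate, let $\cA\subseteq\cR_j$ be bounded, and let $\epsilon>0$. There are $C,\delta>0$ with the following property. If $\nu'$ is a probability measure on $[j]$ satisfying \eqref{eta} for words beginning with $j$, then
\[
\nu'\big\{\omega:\ |f(\pi\omega)|\le s^{1+\epsilon},\ \|Df(\pi\omega)\|\ge s\big\}\le Cs^\delta\qquad(f\in\cA,\ 0<s\le1).
\]
\end{proposition}

\begin{proof}
Put $\beta:=\lambda^{2+2/\epsilon}$, fix $p\ge2$ with $\kappa^p<\beta$, and write $[\,\cdot\,]$ for the seminorm $[\,\cdot\,]_p$. For $f\in\cA$ and $I\in\Sigma_n$ beginning with $j$, let
\[
f_I:=f\circ\varphi_I,\qquad w(I):=\beta^{-n}[f_I].
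\]
Call $I$ a \emph{record} for $f$ if $w(I)\ge1$ and $w(I)\ge w(I|l)$ for all $l\le n$.

\smallskip
\noindent\emph{Step 1: the family $\cG:=\{f_I/[f_I]: f\in\cA,\ I\text{ a record for }f\}$ is bounded.}
Fix $q\ge p$. With $C$ as in \eqref{LY}, choose $h\in\N$ such that $C\kappa^{ph}\le\beta^h/2$. Let $I\in\Sigma_n$ be a record, and put $b_l:=\beta^{-l}\|f_{I|l}\|_q$. Applying \eqref{LY} to the function $f_{I|l}$ and the word $i_l\cdots i_{l+h}$ gives
\[
b_{l+h}\le\tfrac12b_l+C\beta^{-h}w(I|l)\le\tfrac12b_l+C\beta^{-h}w(I)\qquad(l+h\le n).
\]
For $l<h$ the numbers $b_l$ are bounded uniformly in $f$ and $I$. Since $w(I)\ge1$, iteration gives $b_n\le C_qw(I)$. That is, $\|f_I\|_q\le C_q[f_I]$.

\smallskip
\noindent\emph{Step 2: there are $c>0$ and $L\in\N$ such that each record $I\in\Sigma_n$ has an extension $I^*\in\Sigma_{n+L}$ with}
\begin{equation}\label{escape}
|f|\ge c\,[f_I]\quad\text{on }K_{I^*}.
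\end{equation}
First observe that if $g\in\cR_i$ vanishes on $K_i$, then so does $Dg$. Otherwise, near some point of $K_i$, the real or imaginary part of $g$ would define a regular hypersurface of $\R^d$ containing a small cylinder. By iteration, all derivatives of $g$ vanish on $K_i$, and so $[g]=0$.

We claim that $\max_{K_i}|g|\ge2c$ for all $i$ and all $g\in\cG\cap\cR_i$, for some $c>0$. If not, Step 1 and the Arzel\`a--Ascoli theorem give a sequence in $\cG$ converging, locally uniformly with all derivatives, to some $g\in\cR_i$ that vanishes on $K_i$. This limit has $[g]=1$, contrary to the observation.

The first derivatives of members of $\cG$ are uniformly bounded. By \eqref{diam}, there is thus an $L$ such that each $g\in\cG\cap\cR_i$ satisfies $|g|\ge c$ on $K_J$ for some $J\in\Sigma_L$ beginning with $i$. Take $g=f_I/[f_I]$, and obtain $I^*$ by joining $I$ and $J$ along their common letter.

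\smallskip
\noindent\emph{Step 3: there are many records.}
Let $S$ be the set in the statement. We may assume that $s$ is small, and in particular that $s^{\epsilon/2}<c$. Let $n$ be the largest integer with $\lambda^n\ge s^{\epsilon/2}$. For $\omega\in S$ and $l\le n$, \eqref{pinch} gives
\begin{equation}\label{lower}
[f_{\omega|l}]\ge\|Df_{\omega|l}(\pi\sigma^l\omega)\|\ge s\lambda^l\ge s^{1+\epsilon/2}.
\end{equation}
Since $s>\lambda^{2(n+1)/\epsilon}$, it follows that $w(\omega|n)\ge\beta^{-n}s\lambda^n\ge\lambda^{2/\epsilon-n}$.

By \eqref{chain}, there is $C_0>1$ with $w(\omega|0)\le C_0$ and $w(\omega|l+1)\le C_0w(\omega|l)$. So the running maximum of $1,w(\omega|0),w(\omega|1),\dots$ increases only at records, and then by a factor at most $C_0$. Hence at least $c'n$ of the words $\omega|0,\dots,\omega|n$ are records, where $c'>0$ is independent of $f$, $s$ and $\omega$. For each of these records $I$, \eqref{escape} and \eqref{lower} give $|f|>s^{1+\epsilon}$ on $K_{I^*}$. Therefore $\omega\notin[I^*]$.

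\smallskip
\noindent\emph{Step 4: conclusion.}
For $\omega\in[j]$, let $t_1$ be the level of its first record. Let $t_{a+1}$ be the first level, not less than $t_a+L$, at which it has a record. Let $S_a$ be the set of $\omega$ for which $t_a$ exists and $\omega\notin[(\omega|t_b)^*]$ for all $b\le a$, with $S_0=[j]$.

The points of $S_{a-1}$ for which $t_a$ exists form a disjoint union of sets $[I]$ with $I=\omega|t_a$. We obtain $S_a$ by deleting $[I^*]$ from each of them. By \eqref{eta}, $\nu'(S_a)\le(1-\eta^L)\nu'(S_{a-1})$. Step 3 shows that $S\subseteq S_a$ for $a=\lfloor c'n/L\rfloor$. Thus $\nu'(S)\le(1-\eta^L)^a\le Cs^\delta$.
\end{proof}

We use the proposition in the following local form.

\begin{lemma}\label{poly}
Let $\Phi$ be non-degenerate, and let $\epsilon>0$, $r\in\N$ and $\Lambda\ge1$. There are $C>0$ and $\theta\in(0,1)$ with the following property. Let $I\in\Sigma_n$ and $x\in K_I$. Let $P$ be a real polynomial of degree at most $r$ with $\|DP\|\ge1$ on $K_I$ and $\|D^aP(x)\|\le\Lambda\kappa^{-an}$ for $0\le a\le r$. Then
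\[
\nu\big\{\omega\in[I]:\ |P(\pi\omega)|\le\lambda^{(1+\epsilon)n}\big\}\le C\theta^n\nu[I].
\]
\end{lemma}

\begin{proof}
Expanding $P$ at $x$ and using \eqref{diam}, we get $\|D^aP\|\le C\kappa^{-an}$ on $\varphi_I(U_{i_n})$ for every $a$. By \eqref{chain}, the functions $P\circ\varphi_I$ arising in this way form a bounded family. They satisfy $\|D(P\circ\varphi_I)\|\ge\lambda^n$ on $K_{i_n}$. Apply Proposition~\ref{key} with $s=\lambda^n$ and $\nu'(F)=\nu([I]\cap\sigma^{-n}F)/\nu[I]$.
\end{proof}

\subsection{Reduction to a non-degenerate system}

Let $k$ be the least dimension of a regular submanifold that contains a cylinder.

\begin{lemma}\label{reduce}
Each $K_j$ lies in a $k$-dimensional regular submanifold $M_j$. In particular, $K$ is finite if $k=0$.

If $k\ge1$, there are $N\in\N$, a closed cube $Q\subseteq\R^k$ and a non-degenerate Markov system $\widetilde\Phi$ on $\R^k$ with the following properties. It has the same regularity as $\Phi$ and the same constants $\lambda,\kappa$. Its shift is $\Sigma_A$, recoded with alphabet $\Sigma_N$. Its coding map $\widetilde\pi$ takes values in the interior of $Q$. For each $W\in\Sigma_N$ there is a regular embedding $\chi_W$ of a neighbourhood of $Q$ into $\R^d$ such that $\pi=\chi_W\circ\widetilde\pi$ on $[W]$.
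\end{lemma}

\begin{proof}
Suppose that $K_I\subseteq M$, where $M$ is regular of dimension $k$. Extend $I$ so that it ends in $j$. Since $\varphi_I$ is a local diffeomorphism on $U_j\cap\R^d$, we can take $M_j$ to be the preimage of $M$ in that set.

Next we show that
\begin{equation}\label{tangent}
D\varphi_{ij}(x)\,T_xM_j=T_{\varphi_{ij}(x)}M_i\qquad(x\in K_j).
\end{equation}
Let $h$ be a regular function near $\varphi_{ij}(x)$ that vanishes on $M_i$. Then $h\circ\varphi_{ij}$ vanishes on $K_j$ near $x$. Its differential vanishes on $T_xM_j$, since otherwise a small cylinder would lie in a regular submanifold of dimension $k-1$. This proves one inclusion in \eqref{tangent}, and the dimensions agree.

Let $\zeta>0$. By compactness there is $\rho>0$ such that, for all $i$ and $x\in K_i$, the set $M_i\cap B(x,\rho)$ lies in a piece of $M_i$ that is a graph of slope less than $\zeta$ over $x+T_xM_i$. We may take its domain, in orthonormal coordinates centred at $x$, to be a neighbourhood of $Q=[-\rho,\rho]^k$.

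Choose $N$ so that cylinders of level $N$ have diameter less than $\rho$. For $W\in\Sigma_N$ beginning with $i$, use this graph at some $x\in K_W$. Let $\chi_W$ be its parametrization and $p_W:\R^d\to\R^k$ the corresponding orthogonal projection. If $W'$ begins with $j$ and may follow $W$ in the recoded shift, put
\[
\widetilde\varphi_{WW'}:=p_W\circ\varphi_{ij}\circ\chi_{W'},\qquad\text{and let}\qquad\widetilde\pi(\omega):=p_{\omega|N}(\pi\omega).
\]
These maps satisfy the coding identity, because $\chi_W\circ p_W$ is the identity on $K_W$. By \eqref{tangent}, the derivative of $\widetilde\varphi_{WW'}$ is a restriction of $D\varphi_{ij}$ composed with two maps that are nearly isometric. So the strict inequalities \eqref{pinch} persist when $\zeta$ is small. Finally, if a cylinder of $\widetilde\Phi$ lay in a regular submanifold of dimension less than $k$, applying $\chi_W$ would contradict the definition of $k$.
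\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}

If $k\le\ell$, then (ii) holds by Lemma~\ref{reduce}. Suppose that $\ell<k$, and let $M$ be as in (i). At a point of $\chi_W^{-1}(M)$, the image of $D\chi_W$ is not contained in the tangent space of $M$. So some local defining function of $M$, composed with $\chi_W$, has non-zero derivative there. Hence $\chi_W^{-1}(M)$ is covered by countably many $C^r$ hypersurfaces of $\R^k$.

It therefore suffices to prove that $\mu(\Gamma)=0$ when $\Phi$ is non-degenerate and $\Gamma=\{(u,v):v=g(u)\}$ is the graph of a compactly supported $C^r$ function on $\R^{d-1}$. Choose $\epsilon>0$ with $\kappa^r<\lambda^{1+\epsilon}$. Suppose that $I\in\Sigma_n$ and $x=(u_0,v_0)\in K_I\cap\Gamma$. Put $P(u,v):=v-R(u)$, where $R$ is the Taylor polynomial of $g$ at $u_0$ of degree $r-1$. For large $n$,
\[
|P|\le C\kappa^{rn}\le\lambda^{(1+\epsilon)n}\quad\text{on }K_I\cap\Gamma .
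\]
Apply Lemma~\ref{poly} and sum over $I$. This gives $\mu(\Gamma)\le C\theta^n$ for all large $n$. \qed

\begin{example}\label{eg}
Let $0<\lambda_0<\kappa_0<1/2$ and $s=\log\lambda_0/\log\kappa_0$. The attractor of the maps $(x,y)\mapsto(\kappa_0x+i,\lambda_0y+i)$, $i=0,1$, is the graph of a function $g$ on a Cantor set, with $|g(x)-g(x')|\asymp|x-x'|^s$. By Whitney's extension theorem, it lies on a $C^r$ curve for every integer $r<s$. A $C^\infty$ curve containing it would locally be the graph of a function whose derivative vanishes on the Cantor set. That set is perfect, so all higher derivatives would vanish there too. This contradicts the lower bound for $|g(x)-g(x')|$.
\end{example}

\section{Proof of Theorem~\ref{main} modulo Theorem~\ref{decay}}\label{secmain}

Say that a probability measure $m$ on $\R^e$ is \emph{definably decaying} if, for each definable family of sets $Y\subseteq\R^e$ of dimension less than $e$, there are $C,\delta>0$ with $m((Y)_\varrho)\le C\varrho^\delta$ for all $Y$ in the family and all $\varrho>0$.

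\begin{theorem}\label{decay}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Phi$ is a non-degenerate smooth or analytic system, then $\mu$ is definably decaying.
\item If $d=1$ and $K$ is infinite, then $\mu$ and $\mu\times\mu$ are definably decaying.
\end{enumerate}
\end{theorem}

For a degenerate analytic system, $\partial E$ may have positive measure. We therefore count only the cylinders that $E$ actually divides. Say that $E$ \emph{cuts} a set if that set meets both $E$ and its complement. For later use we also consider the \emph{square} $\Phi\times\Phi$. This is the Markov system on $\R^{2d}$ with coding $\pi\times\pi$, maps $\varphi_{ij}\times\varphi_{i'j'}$ and Gibbs measure $\nu\times\nu$.

\begin{proposition}\label{cut}
Let $\Phi$ be a tame system or the square of one, and let $\cC$ be a definable collection. There are $C>0$ and $\gamma\in(0,1)$ such that
\[
\sum_{I\in\Sigma_n:\ E\text{ cuts }K_I}\nu[I]\le C\gamma^n\qquad(n\ge0,\ E\in\cC).
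\]
\end{proposition}

\begin{proof}
If $K$ is finite, then cylinders of large level are points and none is cut. So assume that $K$ is infinite.

Suppose that $\mu$ is definably decaying. If $E$ cuts $K_I$, then a segment joining two points of $K_I$ meets $\partial E$. So $K_I\subseteq(\partial E)_{C\kappa^n}$ by \eqref{diam}. The sum is then at most $\mu((\partial E)_{C\kappa^n})\le C\kappa^{\delta n}$. By Theorem~\ref{decay}, this settles non-degenerate systems, and also systems on the line and their squares.

The square of an irreducible system is irreducible. Indeed, suppose that a smooth function vanishes on $K_I\times K_J$ near a point $(x,y)$ of that set, and has non-zero derivative there. Freezing one of the two variables gives a smooth hypersurface containing a subcylinder of $K_I$ or of $K_J$.

The square of an analytic system is analytic, so only analytic systems remain. Apply Lemma~\ref{reduce}. If $I$ extends $W\in\Sigma_N$, then $E$ cuts $K_I$ if and only if $Q\cap\chi_W^{-1}(E)$ cuts $\widetilde\pi[I]$. These sets form a definable collection, because $\chi_W|_Q$ is a restricted analytic map. The result follows from the non-degenerate case, applied to $\widetilde\Phi$.
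\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the same $\gamma$ in \eqref{psi} and Proposition~\ref{cut}, and let $l=\lfloor n/2\rfloor$. Let $E^-$ be the union of the sets $[I]$, $I\in\Sigma_l$, with $K_I\subseteq E$. Let $E^+$ be the union of those with $K_I\cap E\ne\emptyset$. Then $E^-\subseteq\pi^{-1}E\subseteq E^+$ and $\nu(E^+\setminus E^-)\le C\gamma^l$. Summing \eqref{psi} gives
\[
\nu(E^\pm\cap\sigma^{-n}F)=\big(\nu(E^\pm)+O(\gamma^{n-l})\big)\nu(F)=\big(\mu(E)+O(\gamma^{n/2})\big)\nu(F).
\]
Hence $\phi(n,E)=O(\gamma^{n/2})$, uniformly in $E\in\cC$. For the assertion about $T$, take $F$ to be the preimage under $\pi$ of a Borel subset of $\R^d$.
\end{proof}

\section{Proof of Theorem~\ref{decay}}\label{secdecay}

We may assume that $\varrho$ is small and that all the sets $Y$ lie in a fixed cube.

\subsection{Proof of part (i)}

We use induction on an upper bound $\ell<d$ for the dimensions of the sets. It suffices to show that $\mu((Y)_\varrho)$ is exponentially small in $n$ when $\varrho=\lambda^{3n}$.

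If $\ell=0$, the sets have bounded cardinality. Given $z\in Y$, apply Lemma~\ref{poly} with $\epsilon=1$ and $P(y)=y_1-z_1$ to each $I\in\Sigma_n$ for which $K_I$ meets $B(z,\varrho)$. This gives $\mu(B(z,\varrho))\le C\theta^n$.

Let $\ell\ge1$. Choose $r$ with $\kappa^{r/2}\le\lambda^3$, and take $Y'$ and one of the graphs $\Gamma$ from Lemma~\ref{graphs}. Write points as $(u,v)\in\R^\ell\times\R^{d-\ell}$. Let $\Gamma^\circ$ be the part of $\Gamma$ on which $\dist(u,\partial G)\ge\kappa^{n/2}$.

The map $g$ is $C$-Lipschitz along the segment from any $u\in G$ to a nearest point of $\partial G$. Its graph over this segment therefore tends to a point of $\overline\Gamma\setminus\Gamma\subseteq Y'$. Thus
\begin{equation}\label{edge}
(\Gamma\setminus\Gamma^\circ)_\varrho\subseteq(Y')_{C\kappa^{n/2}}.
\end{equation}

Let $n$ be large and $I\in\Sigma_n$, and suppose that $x=(u_0,v_0)\in K_I\cap(\Gamma^\circ)_\varrho$. Put $P(u,v):=v_1-R(u)$, where $R$ is the Taylor polynomial of degree $r-1$ at $u_0$ of the first component $g_1$.

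Every $(u,v)\in K_I\cap(\Gamma^\circ)_\varrho$ satisfies $|v-g(u)|\le C\varrho$. By \eqref{diam}, the segment from $u_0$ to $u$ stays in $G$, at distance at least $\frac12\kappa^{n/2}$ from $\partial G$. Taylor's theorem and \eqref{regular} give
\[
|P(u,v)|\le C\varrho+C\kappa^{(1-r)n/2}\kappa^{rn}\le C\lambda^{3n}\le\lambda^{2n}.
\]
In particular $|P(x)|\le1$. Also $\|DP\|\ge1$ everywhere, and $\|D^aP(x)\|\le C\kappa^{(1-a)n/2}\le C\kappa^{-an}$ for $a\ge1$. So Lemma~\ref{poly} applies with $\epsilon=1$. Summing over $I$ gives $\mu((\Gamma^\circ)_\varrho)\le C\theta^n$. Together with \eqref{edge}, this yields
\[
\mu\big((Y)_\varrho\big)\le C\theta^n+\mu\big((Y')_{C\kappa^{n/2}}\big).
\]
The last term is exponentially small by the induction hypothesis. \qed

\subsection{Proof of part (ii)}

The estimate for $\mu$ is a variant of \cite[Proposition 7.1(i)]{HLV}. Some $K_j$ is infinite, every word extends to one ending in $j$, and the maps $\varphi_I$ are locally injective. So every cylinder is infinite. Recall that cylinders of level $n_0$ have diameter less than $t$. Choose $L$ and $c>0$ such that each $J\in\Sigma_{n_0}$ has two extensions of level $n_0+L$ whose cylinders are more than $2c$ apart.

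Let $I\in\Sigma_n$ with $n\ge n_0$, and let $J$ be its suffix of level $n_0$. The map $\varphi_{I|(n-n_0)}$ is defined on the convex hull of $K_J$, and its derivative there has modulus at least $\lambda^n$. So $I$ has two extensions of level $n+L$ whose cylinders are more than $2c\lambda^n$ apart. For any $z\in\R$, one of them misses $B(z,c\lambda^n)$. Using this at the levels $n_0,n_0+L,\dots$, together with \eqref{eta}, gives
\[
\mu\big(B(z,c\lambda^n)\big)\le(1-\eta^L)^{\lfloor(n-n_0)/L\rfloor}.
\]
Hence $\mu(B(z,\varrho))\le C\varrho^\delta$, and $\mu$ is definably decaying.

Now take a definable family of planar sets of dimension at most one. By Lemma~\ref{graphs}, each is covered by boundedly many points and $C$-Lipschitz graphs over intervals of a coordinate axis. The $\varrho$-neighbourhood of such a graph meets each line perpendicular to that axis in a set of diameter $O(\varrho)$. Fubini's theorem gives the assertion for $\mu\times\mu$. \qed

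\section{Proof of Theorem~\ref{sharp}}\label{secsharp}

Since $K$ is infinite, Theorem~\ref{rigid} with $\ell=0$ shows that $\mu$ has no atoms, and Lemma~\ref{reduce} shows that $d\ge2$. Some cylinder lies in a smooth hypersurface. Choose orthonormal coordinates $(u,v)\in\R^{d-1}\times\R$, centred at a point of this cylinder, in which the hypersurface is locally $v=g(u)$ with $Dg(0)=0$.

Let $B$ be the open unit ball with centre $z=(0,1)$. Near the origin its boundary is a graph $v=b(u)$. Let $\chi$ be a smooth bump function equal to one near the origin, and put
\[
H_1(u,v):=\big(u,\ v+\chi((u,v)/s)\,(b(u)-g(u))\big).
\]
Since $b-g$ vanishes to second order, $H_1$ tends to the identity in $C^1$ as $s\to0$. It maps some cylinder $K_W$ into $\partial B$. After conjugating by $H_1$, we may assume that $K_W\subseteq\partial B$. We may also assume that $\phi(n,B)\to0$, as otherwise we are done.

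Fix $\omega^*\in\Sigma_A$. The set $\pi([W]\cap\bigcup_n\sigma^{-n}\{\omega^*\})$ is countable, so it lies in a bounded open set $O$ with $\mu(O)<\nu[W]/2$. Take a $C^1$-small smooth function $h\ge0$ with $\{h>0\}=O$, and put
\[
H(x):=z+(1-h(x))(x-z).
\]
Then $H^{-1}B$ is the disjoint union of $B$ and a set $E$ with $O\cap\partial B\subseteq E\subseteq O$.

Fix $n$. As $l\to\infty$, the compact sets $[W]\cap\sigma^{-n}[\omega^*|l]$ decrease to a subset of the open set $\pi^{-1}O$. So for $F=[\omega^*|l]$ with $l$ large, we have $[W]\cap\sigma^{-n}F\subseteq\pi^{-1}E$. By \eqref{psi},
\[
\phi(n,E)\ge\nu[W]-O(\gamma^n)-\mu(O)\ge\tfrac12\nu[W]-O(\gamma^n).
\]
Since $\phi(n,H^{-1}B)\ge\phi(n,E)-\phi(n,B)$, the theorem follows. \qed

\section{Applications: proofs of the results in Section~\ref{appintro}}\label{secapp}

\subsection{Proof of Theorem~\ref{count}}

We use a special case of the quantitative Borel--Cantelli lemma \cite[Lemma 1.5]{Ha}.

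\begin{lemma}\label{harman}
Let $Y_j\ge-2$ be random variables with $\E(\sum_{a<j\le b}Y_j)^2\le C(b-a)$ for all integers $0\le a<b$. For each $\epsilon>0$, almost surely $\sum_{j\le J}Y_j=O(J^{1/2}\log^{3/2+\epsilon}(J+2))$.
\end{lemma}

The main term in Theorem~\ref{count} is random, so we apply the lemma after a random change of time. Expectations are taken with respect to $\nu$, and $\cF_l$ is the $\sigma$-algebra generated by $\omega|l$. The sets $E_n(x)$ belong to a definable collection. Fix one $\gamma$ that works in \eqref{psi}, in Proposition~\ref{cut} for $\Phi$ and the sets $E_n(x)$, and in Proposition~\ref{cut} for $\Phi\times\Phi$ and the sets $E_n$. Note that $\Phi\times\Phi$ is usually non-conformal even when $\Phi$ is conformal.

\smallskip
\noindent\emph{Step 1: freezing the starting point.}
Choose $x_I\in K_I$ for each word $I$, and let $l_n=\lfloor n/2\rfloor$. Put
\[
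V_n(\omega):=E_n(x_{\omega|l_n}),\qquad f_n(\omega):=\one_{V_n(\omega)}(\pi\sigma^n\omega),\qquad g_n(\omega):=\mu(V_n(\omega)).
\]
Let $Z_n$ be the union of the sets $[I]\times[J]$ with $I,J\in\Sigma_{l_n}$ for which $E_n$ cuts $K_I\times K_J$. Then $(\nu\times\nu)(Z_n)\le C\gamma^{n/2}$.

If $f_n(\omega)\ne\one_{E_n(\pi\omega)}(\pi\sigma^n\omega)$, then $(\omega,\sigma^n\omega)\in Z_n$. By \eqref{psi}, this has probability at most $C\gamma^{n/2}$. Likewise $\E|g_n-\mu(E_n(\pi\omega))|\le(\nu\times\nu)(Z_n)$. Both bounds are summable. So, almost surely, the counting function differs from $\sum_{n\le N}f_n$ by $O(1)$, and $\Psi(N,x)$ differs from $G_N:=\sum_{n\le N}g_n$ by $O(1)$.

\smallskip
\noindent\emph{Step 2: a variance bound.}
Fix integers $0\le a<b$. Let $\chi_n$ be the indicator of $\{a\le G_n<b\}$, and put $X_n:=\chi_n(f_n-g_n)$ and $h_n:=\chi_ng_n$. Then $V_n$, $\chi_n$ and $h_n$ are determined by $\omega|l_n$, and $\sum_nh_n\le b-a+1$. For $l_n\le l\le n$, \eqref{psi} gives
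\begin{equation}\label{cond}
|\E(X_n\mid\cF_l)|\le C\gamma^{n-l}h_n,\qquad\E(|X_n|\mid\cF_l)\le Ch_n .
\end{equation}
In particular $\E X_n^2\le\E|X_n|\le C\,\E h_n$, so $\sum X_n$ converges absolutely almost surely.

Let $m<n$ and $l=\lfloor(m+n)/2\rfloor$. Let $\Omega\in\cF_l$ be the event that $V_m(\omega)$ cuts $K_{\omega_m\cdots\omega_l}$. By \eqref{psi} and Proposition~\ref{cut}, $\E(\one_\Omega\mid\cF_m)\le C\gamma^{l-m}$. The variable $X_m(1-\one_\Omega)$ is $\cF_l$-measurable, and $|X_m|\le1$. So \eqref{cond} gives
\[
|\E(X_mX_n)|\le C\gamma^{n-l}\,\E h_n+C\,\E(\one_\Omega h_n).
\]
If $m\ge l_n$, then $h_n$ is $\cF_m$-measurable, and the last term is at most $C\gamma^{l-m}\E h_n$. If $m<l_n$, it is at most $C\nu(\Omega)\le C\gamma^{n/4}$. In both cases
\[
|\E(X_mX_n)|\le C\gamma^{(n-m)/2}\,\E h_n+C\gamma^{n/4}.
\]
Summing over $m$ and $n$, and using Fatou's lemma, we obtain $\E(\sum_nX_n)^2\le C(b-a)$.

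\smallskip
\noindent\emph{Step 3: the change of time.}
By Step 2, the variables $Y_j:=\sum_{n:\,j-1\le G_n<j}(f_n-g_n)$ satisfy the hypotheses of Lemma~\ref{harman}. Hence, almost surely,
\[
\sum_{n:\,G_n<J}f_n=\sum_{n:\,G_n<J}g_n+O\big(J^{1/2}\log^{\frac32+\epsilon}(J+2)\big)\qquad(J=0,1,2,\dots).
\]
Given $N$, choose $J$ with $J-1\le G_N<J$. Then
\[
\{n:G_n<J-1\}\subseteq\{1,\dots,N\}\subseteq\{n:G_n<J\}.
\]
The sum of $g_n$ over each of these three sets lies in $[J-2,J]$. Since $f_n\ge0$, we conclude that $\sum_{n\le N}f_n=G_N+O(J^{1/2}\log^{3/2+\epsilon}(J+2))$. With Step 1, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{counter}: a counterexample to Claims T and 0-1}

Let $\Xi$ be the compact space of arrays of bits $\xi(t,a)\in\{0,1\}$, indexed by an integer \emph{time} $t\ge0$ and a \emph{row} $a\ge1$. Let $\PP$ make the bits independent and fair. Let $S$ be the shift in time, and let $\cT_n$ be the $\sigma$-algebra generated by the bits of time at least $n$. We shall take $T=h\circ S\circ h^{-1}$ for a homeomorphism $h:\Xi\to\{0,1\}^\N$, constructed a block of digits at a time. On half of the space, the construction forces almost all returns in a long range of times to occur on one small event.

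A \emph{code} of length $L$ is a map $U:\Xi\to\{0,1\}^L$, depending on finitely many bits, such that for each $n\le L$ its first $n$ digits are uniformly distributed and independent of $\cT_n$. A \emph{fresh} bit is a bit of time $0$ in a row not used so far. Two operations turn a code into a longer code.

\begin{itemize}
\item \emph{Padding} appends fresh bits.
\item \emph{Completion} makes the code determine a given finite set $\cB$ of bits. First pad until the length $L$ exceeds the time of every bit in $\cB$ and of every bit on which $U$ depends. Enlarge $\cB$ to contain all bits on which the padded code depends. The fibres of $U:\{0,1\}^{\cB}\to\{0,1\}^L$ have equal size, so we can append digits to obtain a bijection onto $\{0,1\}^{\#\cB}$. The result is uniform and independent of $\cT_L$, so it is a code.
\end{itemize}

\noindent\emph{The construction.}
Start with the empty code and perform rounds $j=3,4,\dots$. In round $j$, put $\theta:=4^{-j}$ and reserve a vector $\zeta$ of $j$ fresh bits. The round consists of $8^j$ steps, during which the pair $(U,\zeta)$ will remain uniformly distributed. It ends with a completion for the bits with $t,a\le j$.

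Each step has parameters $L$ and $N$. Let $L',N'$ be those of the preceding step, or zero for the very first step. Pad the current code $U$ to a length $L\ge L'+N'$ so large that:
\begin{itemize}
\item $U$ depends only on bits of time less than $L$;
\item at least half of its digits are padding bits;
\item $L2^{-L/2}\le\theta^2$.
\end{itemize}
Put $N:=\theta2^L$, which is an even integer with $N/2\ge L$. Let $V^0$ be a vector of $j$ fresh bits. Let $n^*$ be the least $n\in[L,N]$ with $U\circ S^n=U$, if there is one. With $\oplus$ denoting addition modulo two, define
\[
V:=\begin{cases}\zeta\oplus(V^0\circ S^{n^*})&\text{if $n^*$ exists and the first digit of $U$ is $0$},\\ V^0&\text{otherwise.}\end{cases}
\]
The step replaces $U$ by $(U,V)$. We set $\psi(n):=3^{-(L+j)}$ for $N'<n\le N$.

We check that $(U,V)$ is a code. The triple $(U,\zeta,V^0)$ is uniform and independent of $\cT_L$. Given $\cT_L$ and $U$, the vector $V$ is either $V^0$ or a fixed translate of $\zeta$. So $(U,V)$ is uniform and independent of $\cT_L$, as required.

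We also check that $(U,V,\zeta)$ is uniform. Condition on all bits outside the rows of $V^0$. This fixes $\zeta$ and every $U\circ S^n$. Then $V$ is a fixed translate of the bits in those rows at a fixed time, and so is uniform.

The codes converge to a continuous map $h:\Xi\to\{0,1\}^\N$. It is injective because of the completions. It sends $\PP$ to the uniform measure, so its compact image is the whole space. Identify $\{0,1\}^\N$ with $X$ by $(x_i)\mapsto\sum2x_i3^{-i}$. Then $T:=h\circ S\circ h^{-1}$ is continuous and preserves $\mu$.

\smallskip
\noindent\emph{Proof of (i).}
By the definition of a code, each of the $2^n$ basic intervals of $X$ of length $3^{-n}$ is independent of $T^{-n}F$. An interval cuts at most two of them. This gives (i).

\smallskip
\noindent\emph{Proof of (ii).}
The function $\psi$ is non-increasing and tends to zero. A step of round $j$ contributes at least $(N/2)2^{-L-j}=8^{-j}/2$ to $\sum\psi(n)^\tau$. So the series diverges.

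Discard the countably many endpoints of basic intervals. For $x=h(\xi)$ and $N'<n\le N$, we then have $T^nx\in B(x,\psi(n))$ if and only if $(U,V)\circ S^n=(U,V)$ at $\xi$. Call this a \emph{return} at time $n$.

Fix a step and a word $u\in\{0,1\}^L$. The padding bits are independent of $\cT_1$, so $\PP(U=U\circ S^n=u)\le2^{-3L/2}$ for $n\ge1$. For $n\ge L$ this probability equals $4^{-L}$. Hence
\begin{equation}\label{pairs}
\sum_{n=1}^{2N}\PP(U=U\circ S^n=u)\le(\theta^2+2\theta)2^{-L}\le3\theta2^{-L}.
\end{equation}

\noindent$\bullet$ \emph{Points with first digit $0$.}
Call the step \emph{bad} at $\xi$ if $U\circ S^n=U$ holds for some $n\in[1,L)$, or for two values of $n\in[L,2N]$. The first event has probability at most $L2^{-L/2}\le\theta^2$. For the second, condition on $U=u$, which is independent of $\cT_L$. By \eqref{pairs} and stationarity, its probability is at most $2N\cdot3\theta2^{-L}=6\theta^2$. So round $j$ contains a bad step with probability at most $7\theta^28^j=7\cdot2^{-j}$.

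Suppose that the first digit is $0$, the step is not bad, and there is a return at a time $n\in(N',N]$. Then $n=n^*$, and there is no $n'\in[L,N]$ with $U\circ S^{n+n'}=U\circ S^n$. Therefore
\[
V\circ S^n=V^0\circ S^n\qquad\text{and}\qquad V=\zeta\oplus(V^0\circ S^n).
\]
The return forces $\zeta=0$, an event of probability $2^{-j}$ that is the same for every step of the round. Thus the probability of having first digit $0$ and a return in round $j$ is at most $8\cdot2^{-j}$. By the Borel--Cantelli lemma, $\mu(R(\psi)\cap[0,1/3])=0$.

\smallskip
\noindent$\bullet$ \emph{Points with first digit $1$.}
Let $\Omega$ be the event that $(U,V^0)\circ S^n=(U,V^0)$ for some $n\in(N/2,N]$. If the first digit is $1$, then $V=V^0$ at both $\xi$ and $S^n\xi$, so $\Omega$ implies a return. Condition on the bits of time less than $L$, which fixes $(U,V^0)$. Bonferroni's inequality and \eqref{pairs} show that $\Omega$ has conditional probability at least
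\[
\frac N2\big(2^{-L-j}-3\theta2^{-L}\big)=\frac\theta2\big(2^{-j}-3\theta\big)\ge\frac{8^{-j}}4 .
\]
The sum of these bounds over all steps diverges. Moreover, $\Omega$ depends only on bits of time less than $L+N$, and these are among the bits conditioned on at the next step. By L\'evy's conditional Borel--Cantelli lemma, almost surely infinitely many of the events $\Omega$ occur.

Hence $R(\psi)$ agrees with $X\cap[2/3,1]$ up to a null set, and $\mu(R(\psi))=1/2$. \qed

\begin{remark}
If the condition on the first digit is omitted from the definition of $V$, the same proof gives $\mu(R(\psi))=0$, with $\sum\psi(n)^\tau$ still divergent.
\end{remark}

\end{document}
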